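\documentclass[12pt,a4paper]{amsart}

\usepackage[hmargin=30mm,vmargin=25mm,includefoot,twoside]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{introdefn}[introthm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title[The strongly quasi-local coarse Novikov conjecture]
{A short proof of the strongly quasi-local coarse Novikov conjecture under Property (H)}
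\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the theorem of Chen, Gao and Zhang that the strongly quasi-local coarse Novikov conjecture holds for bounded geometry spaces admitting a coarse embedding into a Banach space with Property (H). The proof uses only textbook $KK$-theory, and needs no twisted Roe algebras, localisation algebras or Mayer--Vietoris arguments. The corresponding theorem of Chen, Wang and Yu for Roe algebras is not assumed, and follows as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a discrete metric space with bounded geometry. The coarse assembly map $\mu:KX_*(X)\to K_*(C^*(X))$ takes a coarse $K$-homology class to its higher index in the $K$-theory of the Roe algebra, and the coarse Novikov conjecture predicts that $\mu$ is injective. A counterexample has recently been announced \cite{OAI}, but the conjecture is known under several geometric hypotheses. Yu \cite{Yu00} proved it when $X$ coarsely embeds into a Hilbert space, Kasparov and Yu \cite{KY06} when the target is a uniformly convex Banach space, and Chen, Wang and Yu \cite{CWY15} when the target has the following property.

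\begin{introdefn}[\cite{KY12}]\label{defn:H}
A real Banach space $V$ has \emph{Property (H)} if one can find finite dimensional subspaces $V_1\subseteq V_2\subseteq\cdots$ with dense union $V_\infty$ in $V$, finite dimensional subspaces $W_1\subseteq W_2\subseteq\cdots$ of a real Hilbert space $W$, and a uniformly continuous map $\psi$ from the unit sphere of $V_\infty$ to that of $W$ which, for every $n$, carries the unit sphere of $V_n$ homeomorphically onto that of $W_n$.
\end{introdefn}

Bao, Chen and Zhang introduced another receptacle for higher indices, defined by a commutator condition. Let $\HH$ be an infinite dimensional separable Hilbert space and $\K_1$ the closed unit ball of its compact operators. A map $g$ from $X$ to a normed space has \emph{$(\delta,R)$-variation} if $\|g(z)-g(w)\|<\delta$ whenever $d_X(z,w)<R$. For a bounded operator-valued map $g$, let $\Lambda(g)$ be the block diagonal operator with blocks $1_{\HH}\otimes g(z)$, $z\in X$.

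\begin{introdefn}[\cite{BCZ}]\label{defn:sq}
A bounded operator $T$ on $\ell^2(X;\HH)$ is \emph{strongly quasi-local} if to each $\varepsilon>0$ there correspond $\delta,R>0$ such that
\[
\|[T\otimes 1,\Lambda(g)]\|<\varepsilon
\]
for all $g:X\to\K_1$ with $(\delta,R)$-variation. The locally compact operators with this property form the \emph{strongly quasi-local algebra} $C^*_{sq}(X)$.
\end{introdefn}

There is an inclusion $i:C^*(X)\to C^*_{sq}(X)$, and Chen, Gao and Zhang \cite{CGZ} proposed the following.

\smallskip
\noindent\textbf{The strongly quasi-local coarse Novikov conjecture.} The homomorphism
\[
\mu_{sq}:=i_*\circ\mu:KX_*(X)\longrightarrow K_*(C^*_{sq}(X))
\]
is injective.
\smallskip

Our purpose is to give a short proof of their main result.

\begin{introthm}[\cite{CGZ}]\label{thm:main}
If a metric space $X$ with bounded geometry admits a coarse embedding into a Banach space with Property (H), then $\mu_{sq}$ is injective.
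\end{introthm}

The proof in \cite{CGZ} constructs a twisted quasi-local algebra, compares it with a twisted Roe algebra by cutting and pasting, and then appeals to \cite{CWY15}. Recently Fu, Li and Zhang \cite[Theorem D]{FLZ} showed that $C^*_{sq}(X)=C^*(X)$ for every $X$. This gives the shortest earlier route to Theorem \ref{thm:main} that we know, and shows that it is equivalent to the main theorem of \cite{CWY15}. That route still includes all of \cite{CWY15}, with its twisted algebras, its difference construction and its Mayer--Vietoris argument. We use none of the results of \cite{CGZ,CWY15,FLZ}. Since injectivity of $\mu_{sq}$ implies that of $\mu$, we obtain a new proof of the theorem of Chen, Wang and Yu as well.

The idea is as follows. The kernel of $\mu_{sq}$ is generated by Fredholm modules whose operator $F$ is strongly quasi-local and satisfies $F^2=1$ exactly. Property (H) supplies a slowly varying family of Bott projections, with which $F$ almost commutes by Definition \ref{defn:sq}. Hence $F$ stays invertible when twisted by this family. If the functions on a larger Rips complex are made to act through the centre of the coefficient algebra, they commute with the twisted operator, so the twisted module is trivial. On the other hand, a linear homotopy shows that it represents the original class multiplied by an invertible element.

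The one obstacle is that no single $V_n$ need contain the image of $X$. In \cite{CWY15,CGZ} this leads to coefficients of the form $\prod_n A_n/\bigoplus_n A_n$. We instead spread the embedding over the direct sum $\bigoplus_nV_n$, so that each point uses at most two summands. The coefficient algebra can then be taken to be an inductive limit which is $KK$-equivalent to $\C$.

Several ingredients are borrowed. Twisting by almost flat bundles goes back, in this context, to \cite{CGM90,KY06}, and Bott elements built from $\psi$ to \cite{KY12,CWY15}. Our inductive limit is an ungraded variant of the algebra of Higson, Kasparov and Trout \cite{HKT98}. Related algebras for $\ell^p$-spaces and for sums of Property (H) spaces appear in \cite{GLWZ,TY}. Exchanging two actions of a function algebra by a homotopy is the mechanism of Kasparov's Poincar\'e duality \cite{Kas88}, and gluing along annuli is familiar from metric embedding theory \cite{BL08}. What is new, to our knowledge, is the use of this gluing to obtain an invertible Bott element from Property (H) alone, and the resulting direct proof.

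Section \ref{sec:pre} fixes notation and lists the standard facts we need. Section \ref{sec:kernel} describes the kernel of $\mu_{sq}$, Section \ref{sec:Bott} constructs the Bott maps, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.

\smallskip
\noindent\textbf{Convention.} As in the statement of the conjecture, $X$ is discrete, and for each $R$ its balls of radius $R$ have uniformly bounded cardinality. A general space with bounded geometry stands, as usual, for a net of this kind. We write $A^+$ for the unitisation of a $C^*$-algebra $A$, and extend homomorphisms to unitisations and matrices without changing notation.

\section{Preliminaries}\label{sec:pre}

\subsection{Notions from coarse geometry}

A map $f:X\to V$ is a \emph{coarse embedding} if there are non-decreasing functions $\rho_\pm$ with $\rho_-(t)\to\infty$ as $t\to\infty$ and
\[
\rho_-(d_X(z,w))\le\|f(z)-f(w)\|\le\rho_+(d_X(z,w)),\qquad z,w\in X.
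\]
The \emph{Rips complex} $P_d(X)$ consists of the convex combinations $x=\sum_{z\in X}x_z z$ whose support $\supp x=\{z:x_z>0\}$ has diameter at most $d$. It is a locally finite simplicial complex, and its topology is that of the $\ell^1$-norm. For $R\ge d$, we say that a map $g$ defined on $P_d(X)$ has \emph{$(\delta,R)$-variation} if $\|g(x)-g(y)\|<\delta$ whenever $x$ and $y$ lie in a common simplex of $P_R(X)$.

An operator $T=(T_{zw})$ on $\ell^2(X;\HH)$ has \emph{propagation at most $r$} if $T_{zw}=0$ for $d_X(z,w)>r$. It is \emph{locally compact} if $\chi_{\{z\}}T$ and $T\chi_{\{z\}}$ are compact for all $z$. The \emph{Roe algebra} $C^*(X)$ is the closure of the locally compact operators of finite propagation.

By the Leibniz rule, the strongly quasi-local operators form a unital $C^*$-algebra. It contains every $T$ of finite propagation $r$. Indeed, $[T\otimes1,\Lambda(g)]$ has entries $T_{zw}\otimes(g(w)-g(z))$. If $g$ has $(\delta,r+1)$-variation, the Schur test bounds its norm by $\delta\|T\|$ times the largest cardinality of a closed $r$-ball.

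\subsection{Coarse $K$-homology and the assembly map}\label{ssec:assembly}

We write $K_*(P)=KK^*(C_0(P),\C)$ and $KX_*(X)=\varinjlim_dK_*(P_d(X))$. From now on, fix $d$ and put $P:=P_d(X)$.

Assign each $x\in P$ to a vertex at which its coordinate is largest, breaking ties by an enumeration of $X$. This gives a Borel partition $P=\bigsqcup_{z\in X}P^z$ into relatively compact sets with non-empty interior, and $z\in\supp x$ for $x\in P^z$. Let $\Hm$ be an ample $P$-module, that is, a non-degenerate separable representation of $C_0(P)$ in which no non-zero function acts compactly. Identifying each $\chi_{P^z}\Hm$ with $\HH$, we identify $\Hm$ with $\ell^2(X;\HH)$ and the Roe algebra of $P$ with $C^*(X)$.

An operator on $\Hm$ is \emph{pseudolocal} if it commutes with $C_0(P)$ modulo compact operators. The locally compact operators form an ideal in the algebra of pseudolocal ones. Let $D$ be a unital $C^*$-algebra of pseudolocal operators, and $C$ a closed ideal of $D$ consisting of locally compact operators. A projection over $D/C$ with lift $Q$, or a unitary over $D/C$ with lift $U$, gives an odd or even Fredholm module with operator
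\begin{equation}\label{EQ:Fr}
2Q-1\qquad\text{or}\qquad\begin{pmatrix}0&U^*\\U&0\end{pmatrix},
\end{equation}
respectively. This defines a homomorphism $\Fr:K_{*+1}(D/C)\to K_*(P)$, compatible with inclusions of pairs $(D,C)$.

Let $D^*(P)$ be the closure of the pseudolocal operators of finite propagation. For the pair $(D^*(P),C^*(X))$, the map $\Fr$ is an isomorphism by Paschke duality, and the assembly map on $K_*(P)$ is
\[
\mu=\partial\circ\Fr^{-1}:K_*(P)\longrightarrow K_*(C^*(X)),
\]
where $\partial$ is the boundary map; see \cite[Chapters 5, 8 and 12]{HR00}.

\subsection{Facts from $KK$-theory}

We write $\circ$ for the Kasparov product, in the order of composition of maps, and $\otimes$ for the exterior product. Besides their formal properties \cite[Sections 17 and 18]{Bla98}, we use the following.

\begin{enumerate}
\item[(K1)] The class of a Kasparov module $(\E,\rho,F)$ is unchanged if $F$ is replaced by a \emph{compact perturbation}, that is, by $F'$ of the same parity with $(F-F')\rho(a)$ and $\rho(a)(F-F')$ compact for all $a$. The class is zero if the module is \emph{degenerate}, for instance if $F$ is a self-adjoint unitary commuting with $\rho$ \cite[Section 17]{Bla98}.
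\item[(K2)] (Bott periodicity \cite{ABS64}.) Let $c$ be a linear map from $\R^{2m+1}$ to the self-adjoint matrices of size $2^m$, with $c(u)^2=\|u\|^2$. Then $g\mapsto g(c(\cdot))$ defines a homomorphism $C_0(\R)\to C_0(\R^{2m+1},M_{2^m}(\C))$ which is an isomorphism on $K$-theory.
\item[(K3)] (Universal coefficient theorem \cite{RS87}.) A homomorphism between countable inductive limits of separable type I $C^*$-algebras which is an isomorphism on $K$-theory is a $KK$-equivalence.
\end{enumerate}

Let $\D\subset\R^2$ be the open unit disc and $e=\operatorname{diag}(1,0)$. Fix a projection $p\in M_2(C_0(\D)^+)$ with $p-e\in M_2(C_0(\D))$ such that $b:=[p]-[e]$ is the Bott generator. It is an invertible element of $KK(\C,C_0(\D))$.

\section{The kernel of the assembly map}\label{sec:kernel}

Let $D^*_{sq}(P)$ be the unital $C^*$-algebra of operators on $\Hm$ which are pseudolocal and strongly quasi-local. It contains $D^*(P)$, and it contains $C^*_{sq}(X)$ as an ideal. Call a class in $K_*(P)$ \emph{gapped} if it is represented by a Fredholm module $(\Hm^m,F)$, graded in the even case, in which $F\in M_m(D^*_{sq}(P))$ is a self-adjoint unitary.

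\begin{lem}\label{lem:gapped}
If $\xi\in K_*(P)$ and $\mu_{sq}(\xi)=0$, then $\xi$ is gapped or is a difference of two gapped classes.
\end{lem}

\begin{proof}
Let $y$ be the image of $\Fr^{-1}(\xi)$ in $K_{*+1}(D^*_{sq}(P)/C^*_{sq}(X))$. By naturality, $\Fr(y)=\xi$ and $\partial y=\mu_{sq}(\xi)=0$. Hence $y$ lifts to $K_{*+1}(D^*_{sq}(P))$. The lift is a difference of classes of projections $Q$, or the class of a unitary $U$, and for these the operators \eqref{EQ:Fr} are self-adjoint unitaries.
\end{proof}

For a separable $C^*$-algebra $J$, the algebra $C_0(P,J)$ acts non-degenerately on the Hilbert $J$-module $\Hm^m\otimes J$. Hence a bounded continuous function $q:P\to M_2(J^+)$ acts on $\Hm^m\otimes J^2$, by an operator which we denote by $\widehat q$.

\begin{lem}\label{lem:commutator}
Let $F\in M_m(D^*_{sq}(P))$ be a contraction. There exist $\delta>0$ and $R\ge d$ such that $\|[F\otimes1,\widehat q\,]\|<1$ for every separable $J$ and every continuous projection-valued $q:P\to M_2(J^+)$ with $(\delta,R)$-variation.
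\end{lem}

\begin{proof}
Applying Definition \ref{defn:sq} to the entries of $F$, choose $\delta<1/4$ and $R\ge d$ such that $\|[F\otimes1,\Lambda(g)]\|\le1/2$ for all $g:X\to\K_1$ with $(\delta,R)$-variation. As observed in \cite[Section 6.2]{CGZ}, the same bound holds when the values of $g$ are arbitrary contractions on a Hilbert space. Indeed, for a finite rank projection $r$, the compression of the commutator by $1\otimes r$ is $[F\otimes1,\Lambda(rgr)]$, and the norm of the commutator is the supremum of the norms of these compressions.

Now compute norms in a faithful non-degenerate representation of $J$. Since $\|q(x)-q(z)\|<\delta$ for $x\in P^z$, we have $\|\widehat q-\Lambda(q|_X)\|\le\delta$. Hence $\|[F\otimes1,\widehat q\,]\|\le1/2+2\delta<1$.
\end{proof}

\section{Construction of the Bott maps}\label{sec:Bott}

The following proposition is the only place where the hypothesis of Theorem \ref{thm:main} is used. Continuity of a family of homomorphisms means point-norm continuity.

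\begin{prop}\label{prop:Bott}
Suppose that $X$ coarsely embeds into a Banach space with Property (H), and let $\delta>0$ and $R\ge d$. Then there exist a separable $C^*$-algebra $\A$, a continuous family of homomorphisms $\beta_x:C_0(\D)\to\A$ $(x\in P)$, central positive contractions $h_z\in\A$ $(z\in X)$ and a number $L>0$ such that:
\begin{enumerate}
\item the family $(\beta_x)_{x\in P}$ is homotopic to a constant family whose value $\beta$ is a $KK$-equivalence;
\item the map $x\mapsto\beta_x(p)$ has $(\delta,R)$-variation;
\item $h_z\beta_x(g)=\beta_x(g)$ for all $z\in\supp x$ and $g\in C_0(\D)$;
\item $h_zh_w=0$ whenever $d_X(z,w)>L$.
\end{enumerate}
\end{prop}

With the notation of Definition \ref{defn:H}, define $\Psi:V_\infty\to W$ by $\Psi(v)=\|v\|\psi(v/\|v\|)$ and $\Psi(0)=0$. Then $\Psi$ preserves norms, is uniformly continuous on bounded sets, and restricts to homeomorphisms $V_n\to W_n$. We may assume that every $\dim V_n=\dim W_n$ is even. To arrange this, pass to a subsequence of constant parity. If the parity is odd, replace $V_n$, $W_n$ and $\Psi$ by $V_n\oplus_2\R$, $W_n\oplus\R$ and $\Psi\oplus\mathrm{id}$, which preserves the three properties of $\Psi$.

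Put $E_n=V_1\oplus\cdots\oplus V_n$ and $E=\bigcup_nE_n$, with the norm $\|v\|^2=\sum_k\|v_k\|^2$.

\subsection{The coefficient algebra}

Let $\Sigma_k$ be the spinor module of $W_k$, of dimension $2^{(\dim W_k)/2}$. It carries a linear map $c_k:W_k\to\End(\Sigma_k)$ with self-adjoint values and $c_k(w)^2=\|w\|^2$, and a self-adjoint unitary $\gamma_k$ anticommuting with every $c_k(w)$. For $(t,v)\in\R\times E_n$, define a self-adjoint operator on $\Sigma_1\otimes\cdots\otimes\Sigma_n$ by
\[
B_n(t,v)=t\,\gamma_1\otimes\cdots\otimes\gamma_n+\sum_{k=1}^n\gamma_1\otimes\cdots\otimes\gamma_{k-1}\otimes c_k(\Psi(v_k))\otimes1\otimes\cdots\otimes1.
\]
The summands anticommute, so
\begin{equation}\label{EQ:B}
\begin{gathered}
B_n(t,v)^2=t^2+\|v\|^2,\\
\|B_n(t,v)-B_n(t,v')\|^2=\sum_{k=1}^n\|\Psi(v_k)-\Psi(v'_k)\|^2.
\end{gathered}
\end{equation}
Let $\A_n=C_0(\R^2\times E_n,\End(\Sigma_1\otimes\cdots\otimes\Sigma_n))$. For $a\in E_n$, functional calculus in the second variable gives a homomorphism
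\[
\theta^n_a:C_0(\R^2)\to\A_n,\qquad\theta^n_a(g)(s,t,v)=g\big(s,B_n(t,v-a)\big).
\]

Define $\alpha_n:\A_n\to\A_{n+1}$ by substituting the matrix
\[
T=t\gamma_{n+1}+c_{n+1}(\Psi(v_{n+1}))
\]
for the variable $t$. In other words, $\alpha_n$ is the tensor product of $g\mapsto g(T)$, on the factor $C_0(\R)$ belonging to $t$, with the identity on the remaining factor. If $T=\sum_\lambda\lambda\Pi_\lambda$ is the spectral decomposition at the point $(t,v_{n+1})$, then
\begin{align*}
\alpha_n(u)(s,t,v,v_{n+1})&=\textstyle\sum_\lambda u(s,\lambda,v)\otimes\Pi_\lambda,\\
B_{n+1}(t,v,v_{n+1})&=\textstyle\sum_\lambda B_n(\lambda,v)\otimes\Pi_\lambda.
\end{align*}
Hence $\alpha_n\circ\theta^n_a=\theta^{n+1}_a$ for $a\in E_n$. Setting $\A:=\varinjlim(\A_n,\alpha_n)$, we obtain a homomorphism $\theta_a:C_0(\R^2)\to\A$ for every $a\in E$.

Fix a continuous radial function $h:\R^2\to[0,1]$ which is $1$ on the disc of radius $2$ and $0$ outside the disc of radius $3$.

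\begin{lem}\label{lem:theta}
\leavevmode
\begin{enumerate}
\item The restriction of $\theta_0$ to $C_0(\D)$ is a $KK$-equivalence.
\item For $g\in M_2(C_0(\D))$ and $\delta>0$, there is $\eta\in(0,1]$ such that $\|\theta_a(g)-\theta_{a'}(g)\|<\delta$ whenever $\|a-a'\|<\eta$ and $a-a'$ has at most four non-zero coordinates.
\item Each $\theta_a(h)$ is central in $\A$. If $\|a-a'\|\ge6$, then $\theta_a(h)\theta_{a'}(h)=0$. If $\|a-a'\|\le1$, then $\theta_a(h)\theta_{a'}(g)=\theta_{a'}(g)$ for all $g\in C_0(\D)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), identify $E_n$ with $W_1\oplus\cdots\oplus W_n$ by the homeomorphism $\Psi\times\cdots\times\Psi$. Then $B_n$ becomes a map $c$ as in (K2), and $\theta^n_0$ becomes the suspension of the homomorphism there. So every $\theta^n_0$ is an isomorphism on $K$-theory, and by continuity so is $\theta_0$. The same holds for the inclusion $C_0(\D)\subset C_0(\R^2)$, and (K3) applies.

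For the other two parts, take $n$ with $a,a'\in E_n$. By \eqref{EQ:B}, $\theta^n_a(g)(s,t,v)$ depends only on the values of $g$ on the circle of radius
\[
r_a=(s^2+t^2+\|v-a\|^2)^{1/2},
\]
and $|r_a-r_{a'}|\le\|a-a'\|$. In particular, $\theta^n_a(h)$ is the scalar function $h(r_a,0)$ for all large $n$, and $\theta^n_a(g)$ vanishes where $r_a\ge1$ if $g$ is supported in $\overline\D$. This proves (3).

For (2), we need only consider points where $r_a<1$ or $r_{a'}<1$, and there both are less than $2$. At such a point, $B=B_n(t,v-a)$ and $B'=B_n(t,v-a')$ have norm at most $2$. By \eqref{EQ:B}, $\|B-B'\|\le2\kappa(\eta)$, where $\kappa$ is the modulus of continuity of $\Psi$ on the ball of radius $2$. Approximating $g$ by polynomials on $[-2,2]^2$, we see that $\|g(s,B)-g(s,B')\|$ tends to $0$ with $\|B-B'\|$, uniformly in $s$, $B$, $B'$ and $n$.
\end{proof}

\subsection{Spreading the embedding}

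\begin{lem}\label{lem:spread}
For $\eta>0$ and $R\ge d$, there exist a continuous map $a:P\to E$ with $(\eta,R)$-variation and a number $L>0$ such that each $a(x)$ has at most two non-zero coordinates, and $\|a(z)-a(w)\|\ge6$ for all $z,w\in X$ with $d_X(z,w)>L$.
\end{lem}

\begin{proof}
Let $f:X\to V$ be a coarse embedding. After a bounded perturbation, it takes values in $V_\infty$. After multiplication by a small constant, its affine extension $f:P\to V_\infty$ has $(\eta/3,R)$-variation. The preimage under $f$ of a bounded set lies in a finite subcomplex of $P$.

Consider the partition of unity on $[0,\infty)$ given by
\[
\lambda_k(r)=\max\{0,\,1-|\log(1+r)-k|\},\qquad k=0,1,2,\dots.
\]
At most two of these functions are non-zero at any point, and $\sum_k|\lambda_k'(r)|=2/(1+r)$ almost everywhere. Put $f_k(x)=\lambda_k(\|f(x)\|)f(x)$, so that $f=\sum_kf_k$. For $u=f(x)$ and $v=f(y)$, labelled so that $\|v\|\le\|u\|$, we have
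\begin{align*}
\sum_k\|f_k(x)-f_k(y)\|&\le\|u-v\|+\|v\|\sum_k\big|\lambda_k(\|u\|)-\lambda_k(\|v\|)\big|\\
&\le\|u-v\|+\frac{2\|v\|}{1+\|v\|}\|u-v\|\le3\|u-v\|.
\end{align*}

Each $f_k$ vanishes off a finite subcomplex, so we can choose $n_0<n_1<\cdots$ with $f_k(P)\subseteq V_{n_k}$. Let $a(x)\in E$ have $n_k$-th coordinate $f_k(x)$ for each $k$, and all other coordinates zero. The vector $a(x)-a(y)$ has at most four non-zero coordinates, and their sum in $V$ is $f(x)-f(y)$. Therefore
\[
\tfrac12\|f(x)-f(y)\|\le\|a(x)-a(y)\|\le3\|f(x)-f(y)\|,
\]
which gives all the assertions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Bott}]
Take $\eta$ from Lemma \ref{lem:theta}(2) for $g=p-e$ and the given $\delta$, and then take $a$ and $L$ from Lemma \ref{lem:spread}. Define
\[
\beta_x=\theta_{a(x)}|_{C_0(\D)},\qquad h_z=\theta_{a(z)}(h).
\]
By Lemma \ref{lem:theta}(2), the family $\theta_{\tau a(x)}|_{C_0(\D)}$ is continuous in $(\tau,x)\in[0,1]\times P$. Together with Lemma \ref{lem:theta}(1), this gives (1). Condition (2) holds by the choice of $\eta$. Conditions (3) and (4) follow from Lemma \ref{lem:theta}(3), since $\|a(x)-a(z)\|<\eta\le1$ for $z\in\supp x$.
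\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix a gapped class $\xi=[\Hm^m,F]\in K_*(P)$. Take $\delta$ and $R$ from Lemma \ref{lem:commutator}, and then $\A$, $\beta_x$, $h_z$ and $L$ from Proposition \ref{prop:Bott}. Put $Y:=P_{d+L}(X)$ and let $\iota:P\to Y$ be the inclusion. We will show that $\iota_*\xi=0$.

The elements $h_z$ generate a central subalgebra of $\A$, which we write as $C_0(N)$. Let $J$ be the closed ideal of $\A$ that it generates. Then $C_b(N)$ acts on $J$ by central multipliers, and each $\beta_x$ takes values in $J$ by Proposition \ref{prop:Bott}(3). The open sets $\{h_z>0\}$ cover $N$, and by Proposition \ref{prop:Bott}(4) each of them meets only finitely many others. Hence
\[
\pi:N\longrightarrow P_L(X)\subseteq Y,\qquad\pi(\omega)=\frac{\sum_zh_z(\omega)\,z}{\sum_zh_z(\omega)}
\]
is a well-defined continuous map. A function $\phi\in C_0(Y)$ can now act on $C_0(P,J)$ in two ways, through $\iota$ or through $\pi$. On the support of the Bott maps, these two actions are homotopic.

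\begin{lem}\label{lem:homotopy}
The formulae
\[
\Phi_0(\phi\otimes g)(x)=\phi(x)\,\beta_x(g),\qquad\Phi_1(\phi\otimes g)(x)=(\phi\circ\pi)\,\beta_x(g)
\]
define homotopic homomorphisms $C_0(Y)\otimes C_0(\D)\to C_0(P,J)$.
\end{lem}

\begin{proof}
For $x\in P$ put $h_x=\sum_zx_zh_z\in C_0(N)$, so that $0\le h_x\le1$ and $h_x\beta_x(g)=\beta_x(g)$. For $\tau\in[0,1]$ and $\omega\in N$, define
\[
\sigma_{\tau,x}(\omega)=\big(1-\tau h_x(\omega)\big)x+\tau h_x(\omega)\pi(\omega).
\]
If $h_x(\omega)>0$, the supports of $x$ and $\pi(\omega)$ meet, so their union has diameter at most $d+L$. Thus $\sigma_{\tau,x}(\omega)$ always lies in a simplex of $Y$ containing $x$. Moreover,
\[
\|\sigma_{\tau,x}(\omega)-\sigma_{\tau',y}(\omega)\|_1\le3\|x-y\|_1+2|\tau-\tau'|.
\]
Any $\phi\in C_0(Y)$ is uniformly continuous. By the last two observations, $(\tau,x)\mapsto\phi\circ\sigma_{\tau,x}$ therefore belongs to $C_0([0,1]\times P,C_b(N))$. So
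\[
\Phi_\tau(\phi\otimes g)(x)=(\phi\circ\sigma_{\tau,x})\,\beta_x(g)
\]
defines a homotopy of homomorphisms, which has the stated form at $\tau=0$.

At $\tau=1$, the function $u=\phi\circ\sigma_{1,x}-\phi\circ\pi$ vanishes wherever $h_x=1$, so $uh_x^k\to0$ uniformly as $k\to\infty$. Hence $u\beta_x(g)=uh_x^k\beta_x(g)$ is zero, as required.
\end{proof}

Consider the class
\[
\zeta:=(\xi\otimes1_J)\circ[\Phi_1]\circ(1_{C_0(Y)}\otimes b)\in KK^*(C_0(Y),J).
\]

\begin{lem}\label{lem:vanishing}
We have $\zeta=0$.
\end{lem}

\begin{proof}
The class $\xi\otimes1_J$ is represented on $\E=\Hm^m\otimes J$ by $F\otimes1$, which we abbreviate to $F$. For $g\in C_0(\D)^+$, let $\widehat g$ be the operator on $\E$ given by the function $x\mapsto\beta_x(g)\in J^+$, and use the same notation for matrices. For $\phi\in C_0(Y)$, let $\widehat\phi=1\otimes(\phi\circ\pi)$. This operator commutes with $F$ and with every $\widehat g$.

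Thus $\phi\otimes g\mapsto\widehat\phi\,\widehat g$ extends the action given by $\Phi_1$ to $C_0(Y)\otimes C_0(\D)^+$. The commutator $[F,\widehat\phi\,\widehat g\,]$ is compact for $g\in C_0(\D)$ and is zero for $g=1$. Since $F$ is a self-adjoint unitary, $(\E,F)$ is a Kasparov module for this larger algebra too. As $b=[p]-[e]$, it follows that $\zeta=\zeta_p-\zeta_e$, where $\zeta_q$ is the class of
\[
\big(\E^2,\ \phi\mapsto\widehat\phi\,\widehat q,\ F\big),\qquad q\in\{p,e\}.
\]

For both projections we have $\|[F,\widehat q\,]\|<1$, by Lemma \ref{lem:commutator} and Proposition \ref{prop:Bott}(2). Put
\[
F'=\widehat qF\widehat q+(1-\widehat q)F(1-\widehat q).
\]
This operator is self-adjoint and commutes with every $\widehat\phi\,\widehat q$. It is invertible, because $F-F'=[F,\widehat q\,](2\widehat q-1)$ has norm less than $1$. It is a compact perturbation of $F$, because $(F-F')\widehat\phi\,\widehat q=(1-\widehat q)[F,\widehat\phi\,\widehat q\,]$. In particular, $(F'^2-1)\widehat\phi\,\widehat q$ is compact. So $F''=F'|F'|^{-1}$ is again a compact perturbation, as $F'-F''=F''(|F'|+1)^{-1}(F'^2-1)$. In the graded case, $F'$ and $F''$ are odd. Finally, $F''$ is a self-adjoint unitary commuting with the representation, and hence $\zeta_q=0$ by (K1).
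\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Keep the notation above, and let $j:J\to\A$ be the inclusion. By Lemma \ref{lem:homotopy} and Proposition \ref{prop:Bott}(1), the homomorphism $(\mathrm{id}\otimes j)\circ\Phi_1$ is homotopic to
\[
\iota^*\otimes\beta:C_0(Y)\otimes C_0(\D)\longrightarrow C_0(P)\otimes\A.
\]
Lemma \ref{lem:vanishing} and naturality of the exterior product give
\[
0=[j]\circ\zeta=(\xi\otimes1_\A)\circ[\iota^*\otimes\beta]\circ(1_{C_0(Y)}\otimes b)=[\beta]\circ b\circ\iota_*\xi.
\]
Both $[\beta]$ and $b$ are invertible, so $\iota_*\xi=0$.

We have shown that, for every $d$, each gapped class in $K_*(P_d(X))$ vanishes in $KX_*(X)$. Any element of the kernel of $\mu_{sq}$ comes from some $K_*(P_d(X))$, where by Lemma \ref{lem:gapped} it is gapped or is a difference of gapped classes. Hence it is zero.
\end{proof}

\end{document}
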